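\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.25in,textheight=8.75in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\aop}{\alpha^{\mathrm{op}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}

\title[The square-root barrier for operators]{The Square-Root Barrier Is Sharp for\\ Operator Bicliques in Paley Graphs and Expanders}
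\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spectral arguments bound the bicliques of the Paley graph by $\sqrt p$, whereas the true size is $O(p^{2/5})$. We show that the spectral bound is correct, within a factor of two, when the indicators of vertices are not required to commute. There are projections $P_a,Q_b$ in a tracial von Neumann algebra such that $P_aQ_b=0$ unless $a+b$ is a nonzero square modulo $p$, and each family has sum at least $(\frac12-o(1))\sqrt p$. Thus the operator form of the Paley graph conjecture fails at every exponent below $1/2$, and no level of the noncommutative semidefinite hierarchy breaks the square-root barrier for bicliques. The construction is deterministic and uses only a norm bound. It shows that the expander mixing lemma is sharp for operators, up to a constant, in every optimal bipartite expander of density at most $1/2$. It also gives almost independent operator sets of the order of the Lov\'asz number in Paley graphs and, up to logarithms, in random circulant graphs. The proof adds auxiliary labels that make both sides of a star--triangle relation vanish, and then uses a deformed Fock space.
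\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Eigenvalue bounds and the Lov\'asz number $\theta$ are the standard certificates that a graph has no large independent set or biclique. On pseudorandom graphs they are usually far from the truth. This paper constructs objects that attain them, and so explains why a large class of stronger certificates cannot do better.

\medskip
\noindent\textbf{Circulant graphs and the square-root barrier.}
Let $G_n$ be the random circulant graph of odd order $n$ in which each cyclic distance is an edge with probability $1/2$. Chen, Hu, Hu, Wang and Yang \cite{CHHWY} proved that
\[
 \E\theta(G_n)=(1+o(1))\sqrt n,
\]
as conjectured in \cite{BBDFKK}. Potechin and Xu \cite{PX} obtained the same asymptotic for $G(n,1/2)$. A main motivation for the circulant model is the Paley graph. The Paley graph conjecture predicts that, for each $\epsilon>0$ and all large primes $p$, no sumset $A+B$ with $\abs A,\abs B\geq p^\epsilon$ consists of nonzero squares in $\F_p$. The spectral argument, which goes back to Vinogradov, gives only
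\begin{equation}\label{eq:vinogradov}
 \abs A\,\abs B\leq p.
\end{equation}
Whether stronger convex relaxations pass this barrier has been studied, for cliques, in \cite{MMP,KY}, and is the subject of several conjectures in \cite{Rand}. Kunisky and Yu \cite{KY} showed that the degree-four sum-of-squares relaxation has value $\Omega(p^{1/3})$. Polynomial methods in characteristic $p$ have been more successful. Hanson and Petridis \cite{HP} gained a factor of two in \eqref{eq:vinogradov}, and Cochrane \cite[Proposition~1.3]{Coc} recently proved
\begin{equation}\label{eq:cochrane}
 A+B\subseteq\{\text{squares of }\F_p\}
 \quad\Longrightarrow\quad
 \min\{\abs A,\abs B\}<10p^{2/5}.
\end{equation}

\medskip
\noindent\textbf{The operator form of the problem.}
The proof of \eqref{eq:vinogradov} does not use the fact that the indicators of $a\in A$ and $b\in B$ commute. It applies equally to projections in a \emph{tracial algebra}, by which we mean a von Neumann algebra $\cM$ with a faithful normal tracial state $\tau$. The same is true of the Lov\'asz bound. Such projections define the quantum graph parameters of \cite{MR,PSSTW}, and they are the limiting solutions of the noncommutative semidefinite hierarchies \cite{NPA,GLL}.

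Let $E\subseteq A\times B$ be a set of forbidden pairs. An \emph{operator $(k,l)$-biclique avoiding $E$} consists of projections $(P_a)_{a\in A}$ and $(Q_b)_{b\in B}$ in a tracial algebra such that
\begin{equation}\label{eq:biclique}
 P_aQ_b=0\quad((a,b)\in E),\qquad
 \sum_aP_a\geq k,\qquad \sum_bQ_b\geq l.
\end{equation}
The inequalities are operator inequalities. A commuting solution exists exactly when there are subsets of sizes at least $k$ and $l$ with no forbidden pair between them. The question is whether general solutions obey the combinatorial bound or only the spectral one.

\medskip
\noindent\textbf{Main result.}
They obey only the spectral one, along the whole hyperbola \eqref{eq:vinogradov}.

\begin{thm}[Paley bicliques]\label{thm:main}
For every $\epsilon>0$ there is a constant $K$ with the following property. Let $p$ be an odd prime, and let $E_p$ be the set of $(a,b)\in\F_p^2$ for which $a+b$ is not a nonzero square. If
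\[
 k,l\geq K\qquad\text{and}\qquad kl\leq\bigl(\tfrac14-\epsilon\bigr)p,
\]
then there is an operator $(k,l)$-biclique avoiding $E_p$. Conversely, every such biclique satisfies $kl\leq p$.
\end{thm}

The largest balanced operator biclique therefore has size between $(\frac12-o(1))\sqrt p$ and $\sqrt p$. By \eqref{eq:cochrane}, this exceeds the classical value by a power of $p$. No argument that uses only \eqref{eq:biclique}, positivity of Hermitian squares and cyclicity of the trace can improve the order of \eqref{eq:vinogradov}, whatever its degree. The theorem has nothing arithmetic in it, as the next statement shows.

\begin{thm}[Sharpness of the mixing lemma]\label{thm:expander}
For every $\epsilon>0$ there is a constant $K$ with the following property. Let $E$ be the edge set of a $d$-regular bipartite graph with parts of size $n$, where $1\leq d\leq n/2$, and let $\sigma$ be the second singular value of its $n\times n$ adjacency matrix. If
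\[
 K\leq k,l\leq\frac nK\qquad\text{and}\qquad
 kl\leq\bigl(\tfrac14-\epsilon\bigr)\frac{(n-d)^2}{\sigma^2},
\]
then there is an operator $(k,l)$-biclique avoiding $E$. Conversely, every such biclique satisfies $kl\leq(n\sigma/d)^2$.
\end{thm}

When $\sigma=O(\sqrt d)$, both bounds have order $n^2/d$.

We next return to independent sets. For a graph $G$ and $0\leq\epsilon<1/2$, let $\aop_\epsilon(G)$ be the supremum of the numbers $k$ for which some tracial algebra contains projections $(P_v)_{v\in V(G)}$ with
\begin{equation}\label{eq:almost}
 Y:=\sum_vP_v\geq k,\qquad
 \sum_{(u,v):\,u\sim v}\tau(P_uP_v)\leq\epsilon\,\tau(Y^2).
\end{equation}
For the indicators of a vertex set, the second condition bounds its edge density by $\epsilon$. For $\epsilon=0$ it says that $P_uP_v=0$ on every edge. The matrix $(\tau(P_uP_v)/\tau(Y))$ is then feasible for the theta program, so
\begin{equation}\label{eq:sandwich}
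 \alpha(G)\leq\aop_0(G)\leq\theta(G).
\end{equation}

\begin{thm}[Independent sets and the Lov\'asz number]\label{thm:independent}
The following hold as $n\to\infty$.
\begin{enumerate}
\item Let $G$ have $n$ vertices, and let $S$ equal $-1$ on edges, $1$ on nonedges and $0$ on the diagonal. Suppose that $\norm S\leq\lambda$ and that the row sums of $S$ are uniformly $o(n)$. If $\epsilon=\epsilon(n)\in(0,1/2)$ and $\epsilon^2n/\lambda\to\infty$, then
\[
 \bigl(\tfrac14-o(1)\bigr)\frac{\epsilon^2n}{\lambda}
 \leq\aop_\epsilon(G)\leq\frac{\lambda+1}{1-2\epsilon}.
\]
For fixed $\epsilon$, this gives $\aop_\epsilon=\Theta_\epsilon(\sqrt p)$ for Paley graphs, and $\aop_\epsilon(G_n)=n^{1/2+o(1)}$ with probability $1-o(1)$.
\item Let $G$ be the random circulant graph of odd order $n$ in which each distance is an edge with probability $d/n$, where $d/\log n\to\infty$ and $d=o(n^{1/3})$. With probability $1-o(1)$,
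\[
 \frac{n}{17\sqrt{d\log n}}\leq\aop_0(G)\leq\theta(G)\leq5n\sqrt{\frac{\log n}{d}}.
\]
\end{enumerate}
\end{thm}

\medskip
\noindent\textbf{Proof strategy and main ideas.}
All three theorems follow from Theorem~\ref{thm:realization}. Given a bounded matrix $W$, it produces operators $X_v\geq0$ that are close to projections, have trace $t$ of order $1/\norm W$, and satisfy $\tau(X_uX_v)=t^2(1+W_{uv})$ exactly or approximately. In the exact case, an entry $W_{uv}=-1$ forces orthogonality.

\medskip
\noindent\textbf{Idea I: a sum over chord diagrams.}
The trace of a word is a sum over chord diagrams in a disc. The regions are colored like a checkerboard, black regions are labelled by vertices, and each crossing contributes an entry of $W$. This is a planar analogue of the pseudo-calibration of Barak et al.\ \cite{BHKKMP}, and the weights are those of a spin model \cite{Jon}. The sum is invariant under rotation if the weights satisfy the star--triangle relation, which a general matrix does not.

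\medskip
\noindent\textbf{Idea II: making both sides vanish.}
We give each vertex an auxiliary copy whose interactions have the opposite sign. This cancels every three-legged star and changes the norm only by a constant factor. In a bipartite problem every triangle vanishes as well, so the relation reads $0=0$. For other graphs, an auxiliary white label cancels the triangles. It has a small weight, and it causes the error $\epsilon$ in \eqref{eq:almost}.

\medskip
\noindent\textbf{Idea III: positivity from nilpotence.}
The crossings now define operators with $T_iT_{i+1}T_i=0=T_{i+1}T_iT_{i+1}$. We use them in the deformed Fock space of Bo\.zejko and Speicher \cite{BS}, built on paths as in \cite{GJS}; a general operator-valued version appears in \cite{KW}. That construction, its Wick formula and the continuity method for positivity are due to these authors. Our contribution is the cancellation in Idea~II, which makes them available for an arbitrary matrix. It also gives a short proof of positivity from the one-sided bound $T_i\geq-1$.

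\medskip
\noindent\textbf{Scope and organization.}
We prove no new bound on ordinary cliques or character sums. The obstruction does not apply to arguments that use commutativity, such as the commutative sum-of-squares hierarchy. The algebras are not claimed to be finite-dimensional. For dense circulant graphs we obtain exact orthogonality for bicliques, but only approximate orthogonality for independent sets. Section~\ref{sec:setup} states the realization theorem and chooses the labels. Sections~\ref{sec:fock}--\ref{sec:estimates} prove it, and Section~\ref{sec:applications} deduces the results above and a consequence for two-player games.

\section{Model and label setup}\label{sec:setup}

In this section, we state the general theorem and define the weights used in its proof.

\begin{notation}
The norm of a matrix or operator is its operator norm. Logarithms are natural, and $x_+=\max\{x,0\}$. A symmetric matrix $W$ is \emph{triangle-free} if $W_{uv}W_{vw}W_{wu}=0$ for all $u,v,w$.
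\end{notation}

\begin{setup}[Data]\label{setup:data}
Let $\Omega$ be a finite set, let $L\geq1$, and let $W$ be a real symmetric $\Omega\times\Omega$ matrix with zero diagonal and entries in $[-1,L]$. We work in one of two cases.
\begin{enumerate}
\item[(a)] $W$ is triangle-free, and $M=\delta=1$.
\item[(b)] $W$ is arbitrary, $M\geq1$, and $\delta=M/(M+1)$.
\end{enumerate}
Let $0<q<1$, and let the positive numbers $(t_v)_{v\in\Omega}$ satisfy
\begin{equation}\label{eq:hypothesis}
 \bigl\lVert(\sqrt{t_ut_v}\,W_{uv})_{u,v}\bigr\rVert\leq\frac{q}{L(1+L)M^2}.
\end{equation}
Put $\rho=(1+L)/(1-q)$. For $A\subseteq\Omega$, put
\[
 t(A)=\sum_{v\in A}t_v,\qquad
 \Delta(A)=\max_{u\in\Omega}\Bigl\lvert\sum_{v\in A}t_vW_{vu}\Bigr\rvert.
\]
\end{setup}

\begin{thm}[Realization]\label{thm:realization}
Under Setup~\ref{setup:data}, there are positive operators $(X_v)_{v\in\Omega}$ in a tracial algebra, with range projections $P_v$, such that
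\begin{gather}
 \tau(X_v)=t_v,\qquad
 \tau(X_uX_v)=t_ut_v(1+\delta W_{uv})\quad(u\neq v),\label{eq:moments}\\
 (1-\sqrt{\rho t_v})_+^2\,P_v\leq X_v\leq(1+\sqrt{\rho t_v})^2P_v,\label{eq:projection}\\
 \Bigl\lVert\Bigl(\sum_{v\in A}X_v\Bigr)^{1/2}-\sqrt{t(A)}\Bigr\rVert
 \leq\sqrt\rho+\sqrt{\rho\Delta(A)}\qquad(A\subseteq\Omega).\label{eq:sums}
\end{gather}
In case \textup{(a)}, $P_uP_v=0$ whenever $W_{uv}=-1$.
\end{thm}

\begin{defn}[Labels]\label{defn:labels}
The \emph{black labels} are the elements $v\in\Omega$ and their copies $v'$. We write $\bar x$ for the element of $\Omega$ underlying a black label $x$. There is one \emph{white label} $o$ in case (a), and there are two, $o$ and $o'$, in case (b). Each label has a mass $m$ and a charge $\kappa$:
\[
 \begin{array}{c|cccc}
 &v&v'&o&o'\\ \hline
 m&t_v&L^3t_v&1&M^{-3}\\
 \kappa&1&-1/L&1&-M
 \end{array}
\]
For black labels $x,y$ and white labels $f,g$, set
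\[
 U_{xy}=\delta\,\kappa(x)\kappa(y)W_{\bar x\bar y},\qquad
 U_{fg}=\kappa(f)\kappa(g).
\]
For labels $a,b$ of the same color, set $\widehat U_{ab}=\sqrt{m(a)m(b)}\,U_{ab}$. The black and white blocks of this matrix are denoted by $\widehat U^{\mathrm b}$ and $\widehat U^{\mathrm w}$.
\end{defn}

\begin{lem}[Vanishing star--triangle relation]\label{lem:labels}
Let $a,b,c$ be labels of one color and $x,y,z$ labels of the other. Then
\begin{equation}\label{eq:nil}
 U_{xy}U_{yz}U_{zx}\sum_dm(d)\,U_{da}U_{db}U_{dc}=0,
\end{equation}
where $d$ ranges over the labels of the color of $a$. Moreover, for black $x,y$ and white $f,g$,
\begin{equation}\label{eq:blocks}
 -1\leq U_{xy}\widehat U^{\mathrm w}\leq L,\qquad
 \norm{U_{fg}\widehat U^{\mathrm b}}\leq q/L.
\end{equation}
\end{lem}

\begin{proof}
If $d$ is black, the terms $d=v$ and $d=v'$ cancel, because $m(v)\kappa(v)^3+m(v')\kappa(v')^3=0$. If $d$ is white, the first product in \eqref{eq:nil} vanishes in case (a). In case (b), the sum vanishes because $1+M^{-3}(-M)^3=0$.

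The matrix $\widehat U^{\mathrm w}$ is positive semidefinite of rank one, with trace $1/\delta$ in both cases. For black $x,y$, the product $\kappa(x)\kappa(y)$ is $1$, $-1/L$ or $1/L^2$, so $-\delta\leq U_{xy}\leq\delta L$. This gives the first bound in \eqref{eq:blocks}.

Let $\widetilde W$ be the matrix in \eqref{eq:hypothesis}. Then $\widehat U^{\mathrm b}=\delta B\widetilde WB^{\mathsf T}$, where column $v$ of $B$ has the entries $1$ at $v$ and $-\sqrt L$ at $v'$, and zeros elsewhere. Since $\norm B^2=1+L$ and $\abs{U_{fg}}\leq M^2$, the second bound follows from \eqref{eq:hypothesis}.
\end{proof}

\section{The deformed path space}\label{sec:fock}

The goal of this section is to build a Hilbert space on which the operators that lengthen and shorten paths are bounded.

\begin{defn}[Paths and crossings]\label{defn:paths}
A \emph{path of length $j$} is a sequence $(\ell_0,\ldots,\ell_j)$ of labels of alternating colors with $\ell_j=o$. Let $H_j$ be the complex Hilbert space with these paths as an orthonormal basis, and write $\inner\cdot\cdot_0$ for its inner product. For $1\leq i<j$, define $T_i$ on $H_j$ by
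\[
 T_i(\ldots,\ell_{i-1},a,\ell_{i+1},\ldots)
 =U_{\ell_{i-1}\ell_{i+1}}\sum_b\widehat U_{ab}\,(\ldots,\ell_{i-1},b,\ell_{i+1},\ldots).
\]
If $Z$ acts on $H_{j-1}$, let $Z^+$ act on $H_j$ by keeping $\ell_0$ and applying $Z$ to $(\ell_1,\ldots,\ell_j)$. Thus $T_i^+=T_{i+1}$. Put $\Gamma_0=1$ and, for $j\geq1$,
\[
 R_j=1+T_1+T_1T_2+\cdots+T_1T_2\cdots T_{j-1},\qquad
 \Gamma_j=\Gamma_{j-1}^+R_j.
\]
\end{defn}

\begin{lem}[Relations]\label{lem:relations}
The operators $T_i$ are self-adjoint, $T_i\geq-1$, and
\begin{equation}\label{eq:braid}
 T_iT_{i'}=T_{i'}T_i\quad(\abs{i-i'}\geq2),\qquad
 T_iT_{i+1}T_i=0=T_{i+1}T_iT_{i+1}.
\end{equation}
Moreover, $\norm{R_j}\leq\rho$ for every $j$.
\end{lem}

\begin{proof}
Each $T_i$ is a direct sum of matrices of the form \eqref{eq:blocks}. It is therefore self-adjoint and at least $-1$. It changes only $\ell_i$ and depends only on $\ell_{i-1},\ell_i,\ell_{i+1}$, which gives the commutation relation.

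Consider a path with labels $(z,a,x,c)$ in positions $i-1,\ldots,i+2$. The product $T_iT_{i+1}T_i$ replaces $a$ by $d$, then $x$ by $y$, and then $d$ by $b$. The coefficient of $(z,b,y,c)$ is
\[
 \sum_dU_{zx}\widehat U_{ad}\cdot U_{dc}\widehat U_{xy}\cdot U_{zy}\widehat U_{db}.
\]
This is $\sqrt{m(a)m(b)m(x)m(y)}$ times the left side of \eqref{eq:nil}, so it is zero. Reversing the four positions gives $T_{i+1}T_iT_{i+1}=0$.

Consecutive operators $T_i$ change labels of opposite colors. By \eqref{eq:blocks}, their norms are alternately at most $L$ and at most $q/L$. Hence $\norm{R_j}\leq\sum_{h\geq0}(q^h+Lq^h)=\rho$.
\end{proof}

\begin{prop}[Positivity]\label{prop:positive}
For every $j\geq1$, the operator $\Gamma_j$ is self-adjoint and
\begin{equation}\label{eq:positive}
 0\leq\Gamma_j\leq\rho\,\Gamma_{j-1}^+.
\end{equation}
\end{prop}

\begin{proof}
For $0\leq s\leq1$, define $R_j(s)$ and $\Gamma_j(s)$ by using $sT_i$ in place of $T_i$.

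\smallskip
\noindent\textbf{Step 1. Self-adjointness.}
By \eqref{eq:braid}, the operators $sT_i$ satisfy the braid relations. Their product along a reduced word for a permutation $\pi\in S_j$ thus depends only on $\pi$; call it $T_\pi$. Write $r_i$ for the transposition $(i,i+1)$. Every permutation factors uniquely, with lengths adding, as $\pi'r_1r_2\cdots r_i$, where $\pi'\in\langle r_2,\ldots,r_{j-1}\rangle$ and $0\leq i<j$. Induction gives $\Gamma_j(s)=\sum_\pi T_\pi$. Since $T_\pi^*=T_{\pi^{-1}}$, this sum is self-adjoint.

\smallskip
\noindent\textbf{Step 2. Invertibility for $s<1$.}
The operator $D=1+sT_1$ is invertible because $T_1\geq-1$. We have $R_1(s)=1$ and $R_2(s)=D$. For $j\geq3$,
\[
 R_j(s)=D+T_1T_2Z=D(1+N),\qquad N=D^{-1}T_1T_2Z,
\]
where $Z$ is a polynomial in $T_3,\ldots,T_{j-1}$. Both $Z$ and $D^{-1}$ commute with $T_1$, so
\[
 N^2=D^{-1}(T_1T_2T_1)ZD^{-1}T_2Z=0.
\]
Hence every $R_j(s)$ is invertible, and so is every $\Gamma_j(s)$.

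\smallskip
\noindent\textbf{Step 3. The two inequalities.}
On $[0,1)$, the matrices $\Gamma_j(s)$ are self-adjoint, invertible and continuous in $s$, and $\Gamma_j(0)=1$. They are therefore positive definite. Letting $s\to1$ gives $\Gamma_j\geq0$. Finally,
\[
 \Gamma_j^2=\Gamma_{j-1}^+R_jR_j^*\Gamma_{j-1}^+\leq\rho^2(\Gamma_{j-1}^+)^2,
\]
and the square root is operator monotone.
\end{proof}

Give $H_j$ the form $\inner\xi\eta=\inner\xi{\Gamma_j\eta}_0$, and divide by its null space. Let $\cH$ be the Hilbert direct sum of these quotients. From now on, norms and inner products refer to $\cH$, and $\dagger$ denotes its adjoint.

For a label $\ell$, let $e_\ell$ keep the paths that begin with $\ell$ and annihilate the others. It commutes with every $T_i$, so the $e_\ell$ are mutually orthogonal projections on $\cH$. Let $c_\ell$ prefix the label $\ell$ to a path that begins with the other color, and annihilate the remaining paths. Its transpose $c_\ell^{\mathsf T}$ deletes an initial $\ell$, and vanishes on $H_0$.

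\begin{lem}[Creation and annihilation]\label{lem:creation}
Each $c_\ell$ defines an operator on $\cH$ with $\norm{c_\ell}\leq\sqrt\rho$. Its adjoint is $c_\ell^\dagger=c_\ell^{\mathsf T}R_j$ on $H_j$ for $j\geq1$, and is zero on $H_0$. If $\ell$ and $a$ have opposite colors and $\xi\in e_a\cH$, then
\begin{equation}\label{eq:wick}
 \norm{c_\ell\xi}^2=\norm\xi^2+\widehat U_{aa}\sum_rU_{\ell r}\norm{e_rc_a^\dagger\xi}^2,
\end{equation}
where $r$ ranges over the labels of the color of $\ell$.
\end{lem}

\begin{proof}
We have $Z^+c_\ell=c_\ell Z$ for every $Z$. With $Z=\Gamma_{j-1}$, the norm bound follows from \eqref{eq:positive}, and the formula for the adjoint follows from $\Gamma_j=\Gamma_{j-1}^+R_j$.

On $H_0$, identity \eqref{eq:wick} holds because $\Gamma_1=1$. For $j\geq1$ we have $R_{j+1}=1+T_1R_j^+$. Hence, on $e_aH_j$,
\[
 c_\ell^\dagger c_\ell=1+c_\ell^{\mathsf T}T_1c_\ell R_j.
\]
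The operator $R_j$ preserves the first label, and $e_ac_\ell^{\mathsf T}T_1c_\ell$ multiplies a path $(a,r,\ldots)$ by $U_{\ell r}\widehat U_{aa}$. Therefore
\[
 e_ac_\ell^\dagger c_\ell e_a
 =e_a+\widehat U_{aa}\sum_rU_{\ell r}\,c_ae_rc_a^{\mathsf T}R_j
 =e_a+\widehat U_{aa}\sum_rU_{\ell r}\,c_ae_rc_a^\dagger,
\]
which is \eqref{eq:wick}.
\end{proof}

\begin{defn}[The positive operators]\label{defn:X}
Put $\Phi=\sum_\ell\sqrt{m(\ell)}\,(c_\ell+c_\ell^\dagger)$. For $v\in\Omega$, put
\begin{equation}\label{eq:V}
 V_v=e_o\Phi e_v=c_oe_v+\sqrt{t_v}\,e_oc_v^\dagger,\qquad X_v=V_vV_v^\dagger.
\end{equation}
Let $\cA$ be the unital $*$-algebra that the $X_v$ generate on $e_o\cH$. Let $\xi_0$ be the path $(o)$, and set $\tau(x)=\inner{\xi_0}{x\xi_0}$.
\end{defn}

\section{Chord diagrams and traciality}\label{sec:trace}

In this section, we prove that $\tau$ is a trace on $\cA$. This is the second use of \eqref{eq:nil}.

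\begin{defn}[Diagrams]
Mark $2r$ points on the boundary of a disc, and give the $2r$ arcs between them labels of alternating colors. A \emph{diagram} joins the points in pairs by simple curves in the disc, called chords. Two chords meet at most once, where they cross, and no three chords have a common point.

A \emph{labelling} assigns a label to each region of the diagram. Regions that share a side must have opposite colors, and a region that meets a boundary arc must have the label of that arc. The weight of a labelling is the product of the masses of all regions and of a factor $U_{xy}U_{fg}$ for each crossing, where $x,f,y,g$ are the four surrounding labels in cyclic order. Let $Z(D)$ be the sum of the weights of the labellings of $D$.
\end{defn}

\begin{lem}[Independence of the drawing]\label{lem:drawing}
For fixed boundary labels, $Z(D)$ depends only on the matching of the $2r$ points defined by $D$.
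\end{lem}

\begin{proof}
Two chords cross exactly when their endpoints interlace. Suppose first that three chords cross pairwise, so that they bound a triangle. Choose such a triangle that is minimal under inclusion. A chord entering it would have to leave through a different side, and would cut off a smaller triangle. The triangle is therefore a region, and it does not meet the boundary.

Fix the labels of all other regions. Let $x,y,z$ be the labels across the sides of the triangle, and let $a,b,c$ be those across its corners. Summing the mass of the triangle times the weights of its three corners over its own label gives the left side of \eqref{eq:nil}. Hence $Z(D)=0$ for every diagram with this matching.

Now suppose that no three chords cross pairwise. The chords that cross a given chord are then disjoint from each other, so their order along it is determined by their endpoints. The cyclic order of the four branches at a crossing is also determined by the endpoints. Thus the matching determines the connected plane graph formed by the chords and the circle, together with its regions. It therefore determines $Z(D)$.
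\end{proof}

We write $Z(\pi)$ for the common value on the diagrams with matching $\pi$.

\begin{prop}[Traciality]\label{prop:trace}
For $v_1,\ldots,v_r\in\Omega$, label the boundary arcs $o,v_1,o,v_2,\ldots,o,v_r$ in cyclic order. Then
\begin{equation}\label{eq:diagram-sum}
 \tau(X_{v_1}\cdots X_{v_r})=\sum_\pi Z(\pi),
\end{equation}
where $\pi$ ranges over the perfect matchings of the $2r$ points. In particular, $\tau(xy)=\tau(yx)$ for $x,y\in\cA$.
\end{prop}

\begin{proof}
The left side is the coefficient of $\xi_0$ in
\[
 e_o\Phi e_{v_1}\Phi e_o\cdots e_o\Phi e_{v_r}\Phi e_o\,\xi_0.
\]
On $H_j$, expand each factor $\Phi$ into the \emph{opening} term $\sum_\ell\sqrt{m(\ell)}\,c_\ell$ and the \emph{closing} terms
\[
 \sum_\ell\sqrt{m(\ell)}\,c_\ell^{\mathsf T}T_1\cdots T_{i-1}\qquad(1\leq i\leq j).
\]
Cut the boundary inside the first arc labelled $o$, and straighten it into a line. Sweep along this line, applying one factor $\Phi$ at each marked point. When the current path is $(\ell_0,\ldots,\ell_j)$, there are $j$ open chords. They separate $j+1$ regions, labelled $\ell_0,\ldots,\ell_j$ starting from the line.

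An opening term starts a chord next to the line. The $i$th closing term moves the $i$th open chord across the $i-1$ nearer ones and ends it on the line. The remaining chords keep their order. Two chords therefore cross only when one is closed while the other, opened later, is still open, and then they cross once. The sequences of terms that start and end at length zero thus give exactly one diagram for each matching.

It remains to compare weights. A factor $T_i$ ends a region labelled $a$ and starts a region labelled $b$. It contributes the weight of the crossing and the factor $\sqrt{m(a)m(b)}$. Opening or ending a chord starts or ends one region, and contributes the square root of its mass. Each region thus receives the square root of its mass twice. The only exception is the last region of the path, which is present throughout and has mass $m(o)=1$. The projections $e_\ell$ impose the boundary labels. This proves \eqref{eq:diagram-sum}.

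A cyclic shift of $v_1,\ldots,v_r$ rotates the disc. By Lemma~\ref{lem:drawing}, it permutes the terms on the right of \eqref{eq:diagram-sum}.
\end{proof}

\section{Operator estimates}\label{sec:estimates}

In this section, we read off the conclusions of Theorem~\ref{thm:realization} from Lemma~\ref{lem:creation} and Proposition~\ref{prop:trace}.

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Restrict $\cA$ to the closure of $\cA\xi_0$, and let $\cM$ be the von Neumann algebra that it generates there. The state $\tau$ is normal, and it is tracial by Proposition~\ref{prop:trace}. If $x\in\cM$ and $x\xi_0=0$, then
\[
 \norm{xy\xi_0}^2=\tau(yy^\dagger x^\dagger x)=0\qquad(y\in\cA),
\]
so $x=0$. Thus $\tau$ is faithful. Restriction can only shrink spectra, so it suffices to prove the spectral bounds on $e_o\cH$.

\smallskip
\noindent\textbf{Step 1. The first two moments.}
By \eqref{eq:V}, $X_v\xi_0=t_v\xi_0+\sqrt{t_v}\,(o,v,o)$. Hence $\tau(X_v)=t_v$. Since $\Gamma_2=1+T_1$ and $U_{oo}=1$, for $u\neq v$ we obtain
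\[
 \tau(X_uX_v)=t_ut_v+\sqrt{t_ut_v}\,\widehat U_{uv}=t_ut_v(1+\delta W_{uv}).
\]
This is \eqref{eq:moments}. If the right side is zero, faithfulness gives $X_u^{1/2}X_v^{1/2}=0$, and therefore $P_uP_v=0$.

\smallskip
\noindent\textbf{Step 2. Each operator is close to a projection.}
Apply \eqref{eq:wick} with $\ell=o$ and $a=v$. Since $\widehat U_{vv}=0$, the operator $c_o$ is an isometry on $e_v\cH$. The second term of $V_v$ in \eqref{eq:V} has norm at most $\sqrt{\rho t_v}$. Hence
\[
 (1-\sqrt{\rho t_v})\norm\xi\leq\norm{V_v\xi}\leq(1+\sqrt{\rho t_v})\norm\xi
 \qquad(\xi\in e_v\cH).
\]
The operators $V_v^\dagger V_v$ and $X_v$ have the same nonzero spectrum, which proves \eqref{eq:projection}.

\smallskip
\noindent\textbf{Step 3. Sums are close to scalars.}
Let $\xi\in e_o\cH$ be a unit vector, and put
\[
 \eta=\sum_{v\in A}\sqrt{t_v}\,c_v\xi,\qquad
 \zeta=\sum_{v\in A}e_vc_o^\dagger\xi.
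\]
The vectors $V_v^\dagger\xi=\sqrt{t_v}\,c_v\xi+e_vc_o^\dagger\xi$ lie in the mutually orthogonal spaces $e_v\cH$. Therefore
\[
 \sum_{v\in A}\inner\xi{X_v\xi}=\norm{\eta+\zeta}^2,\qquad
 \norm\zeta\leq\norm{c_o^\dagger\xi}\leq\sqrt\rho.
\]
Applying \eqref{eq:wick} with $\ell=v$ and $a=o$ gives
\[
 \norm\eta^2=t(A)+\sum_r\Bigl(\sum_{v\in A}t_vU_{vr}\Bigr)\norm{e_rc_o^\dagger\xi}^2.
\]
For black $r$ we have $\delta\abs{\kappa(r)}\leq1$, so each inner sum has absolute value at most $\Delta(A)$. It follows that $\abs{\norm\eta^2-t(A)}\leq\rho\Delta(A)$, and hence
\[
 \bigl\lvert\norm{\eta+\zeta}-\sqrt{t(A)}\bigr\rvert\leq\sqrt{\rho\Delta(A)}+\sqrt\rho.
\]
This holds for every unit vector $\xi$, which proves \eqref{eq:sums}.
\end{proof}

\section{Bicliques and independent sets}\label{sec:applications}

In this section, we record the spectral upper bounds and match them using Theorem~\ref{thm:realization}.

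\begin{lem}[Mixing for projections]\label{lem:mixing}
Let $(P_a)$ and $(Q_b)$ be projections in a tracial algebra, with sums $Y\geq k>0$ and $Y'\geq l>0$. For every real matrix $N$,
\[
 \Bigl\lvert\sum_{a,b}N_{ab}\,\tau(P_aQ_b)\Bigr\rvert\leq\frac{\norm N}{\sqrt{kl}}\,\tau(YY').
\]
\end{lem}

\begin{proof}
Regard the projections as vectors in $L^2(\cM,\tau)$. Their squared norms sum to $\tau(Y)$ and $\tau(Y')$, so the left side is at most $\norm N\sqrt{\tau(Y)\tau(Y')}$. Now use $\tau(YY')\geq k\tau(Y')$ and $\tau(YY')\geq l\tau(Y)$.
\end{proof}

\begin{prop}[Bicliques from a norm bound]\label{prop:biclique}
For every $\epsilon\in(0,1/4)$ there is a constant $K$ with the following property. Let $N$ be an $n\times n$ matrix with entries in $[-1,1]$, whose row and column sums have absolute value at most $n/K$. If
\[
 K\leq k,l\leq n/K\qquad\text{and}\qquad kl\norm N^2\leq\bigl(\tfrac14-\epsilon\bigr)n^2,
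\]
then there is an operator $(k,l)$-biclique avoiding $\{(a,b):N_{ab}=-1\}$.
\end{prop}

\begin{proof}
Choose $\gamma\in(0,1]$, depending only on $\epsilon$, such that $q:=2(1+\gamma)\sqrt{1/4-\epsilon}<1$. Let $\Omega=A\sqcup B$ consist of the row and column indices, and take
\[
 W=\begin{pmatrix}0&N\\ N^{\mathsf T}&0\end{pmatrix},\qquad
 t_a=\frac{(1+\gamma)k}n,\qquad t_b=\frac{(1+\gamma)l}n.
\]
The matrix $W$ is triangle-free, and the norm in \eqref{eq:hypothesis} is $(1+\gamma)\sqrt{kl}\,\norm N/n\leq q/2$. Case (a) of Theorem~\ref{thm:realization} applies with $L=1$ and gives the required orthogonality.

We have $t(A)=(1+\gamma)k\geq K$, $\Delta(A)\leq t(A)/K$ and $t_a\leq2/K$. For $K\geq4\rho$, the bounds \eqref{eq:projection} and \eqref{eq:sums} give
\[
 \sum_{a\in A}P_a\geq(1+\gamma)k\left(\frac{1-2\sqrt{\rho/K}}{1+\sqrt{2\rho/K}}\right)^2.
\]
Since $\rho$ and $\gamma$ depend only on $\epsilon$, this is at least $k$ for a suitable $K$. The sum over $B$ is bounded in the same way.
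\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\epsilon<1/4$. Let $\chi$ be the quadratic character of $\F_p$. The matrix $(\chi(a+b))$ has norm $\sqrt p$. Changing its zero entries to $-1$ gives a sign matrix $N$ that equals $-1$ exactly on $E_p$. It has $\norm N\leq\sqrt p+1$, and all its row and column sums are $-1$. The hypotheses imply $k,l\leq p/K$ and $p\geq4K^2$. For large $K$, Proposition~\ref{prop:biclique} therefore applies with $\epsilon/2$ in place of $\epsilon$.

Conversely, a biclique avoiding $E_p$ satisfies $\sum_{a,b}\chi(a+b)\tau(P_aQ_b)=\tau(YY')$. Lemma~\ref{lem:mixing} gives $kl\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Let $C$ be the adjacency matrix and $J$ the all-ones matrix, and put $N=(dJ-nC)/(n-d)$. This matrix equals $-1$ on edges and $d/(n-d)\in(0,1]$ elsewhere. Its row and column sums vanish, and $\norm N=n\sigma/(n-d)$. Proposition~\ref{prop:biclique} gives the first assertion. For a biclique avoiding $E$, the sum in Lemma~\ref{lem:mixing} equals $d\,\tau(YY')/(n-d)$, which gives the second.
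\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
In both parts we take $L=1$ and $q=1/2$, so that $\rho=4$.

\smallskip
\noindent\textbf{Step 1. The bounds in part (1).}
Apply case (b) of Theorem~\ref{thm:realization} with $W=S$, $M=1/\epsilon$ and $t_v=t=\epsilon^2/(4\lambda)$. Since $\lambda\geq\sqrt{n-1}$, we have $t\to0$. By hypothesis, $tn\to\infty$ and $\Delta(\Omega)=o(tn)$. Hence \eqref{eq:projection} and \eqref{eq:sums} give $Y\geq(1-o(1))tn$. On an edge $uv$, the bounds \eqref{eq:moments} and \eqref{eq:projection} give
\[
 \tau(P_uP_v)\leq(1+o(1))\tau(X_uX_v)\leq(1+o(1))\epsilon t^2.
\]
There are $(\frac12+o(1))n^2$ ordered edges, so \eqref{eq:almost} holds for large $n$ with $k=(1-o(1))tn$.

Conversely, \eqref{eq:almost} and Lemma~\ref{lem:mixing} imply
\[
 (1-2\epsilon)\tau(Y^2)\leq\sum_{u,v}(S+I)_{uv}\,\tau(P_uP_v)\leq\frac{\lambda+1}k\,\tau(Y^2).
\]

\smallskip
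\noindent\textbf{Step 2. Paley graphs and dense random circulants.}
For a circulant matrix, the common row sum is an eigenvalue, so it is enough to bound the norm. The Paley graph has $\norm S=\sqrt p$. For $G_n$, the eigenvalues of $S$ are
\begin{equation}\label{eq:eigenvalues}
 2\sum_{j=1}^{(n-1)/2}\eta_j\cos(2\pi jh/n)\qquad(h\in\Z_n),
\end{equation}
where the $\eta_j$ are independent fair signs. Hoeffding's inequality and a union bound give $\norm S\leq3\sqrt{n\log n}$ with probability $1-o(1)$.

\smallskip
\noindent\textbf{Step 3. Sparse random circulants.}
Let the $\eta_j$ be independent, equal to each of $1$ and $-1$ with probability $d/n$, and zero otherwise. Let $W$ be the symmetric circulant matrix with zero diagonal and entry $\eta_j$ at distance $j$. The pairs with $W_{uv}=-1$ form a graph with the law of $G$.

A triangle in the support of $W$ gives nonzero residues with $x+y+z=0$ whose distances all have $\eta_j\neq0$. There are at most $n^2$ zero-sum triples with three distinct distances, $O(n)$ with two, and $O(1)$ with one. Thus $W$ is triangle-free with probability $1-O(d^3/n)$.

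Each sum \eqref{eq:eigenvalues} now has mean zero, variance at most $4d$, and terms bounded by two. Since $d/\log n\to\infty$, Bernstein's inequality gives $\norm W\leq\lambda:=4\sqrt{d\log n}$ with probability $1-o(1)$. Apply case (a) of Theorem~\ref{thm:realization} with $t_v=1/(4\lambda)$. Here $t_v\to0$ and $\Delta(\Omega)\leq1$, so $\aop_0(G)\geq(1-o(1))n/(4\lambda)$.

The same inequality shows that, with probability $1-o(1)$, the graph $G$ has degree $(1+o(1))d$ and least eigenvalue at least $-\lambda$. For a regular graph of degree $D$ with least eigenvalue $-\mu$, Lov\'asz \cite[Theorem~9]{Lov} proved $\theta\leq n\mu/(D+\mu)$. Together with \eqref{eq:sandwich}, this completes part (2).
\end{proof}

We end with an operational form of Theorem~\ref{thm:main}. Divide $\F_p$ into $r$ intervals whose lengths differ by at most one. Two players, who cannot communicate, each receive an interval. Each names an element of that interval or abstains. A strategy is \emph{sound} if, whenever both name an element, the sum of the two elements is a nonzero square.

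\begin{cor}[The Paley game]\label{cor:game}
If $r=o(\sqrt p/\log p)$, there is a sound commuting-operator strategy in which each player abstains with probability $o(1)$, uniformly over the intervals. If a classical strategy with shared randomness is sound and abstains with probability less than $1/4$ on every interval, then $r<20p^{2/5}$.
\end{cor}

\begin{proof}
Take $N$ from the proof of Theorem~\ref{thm:main}, and form $W$ as in Proposition~\ref{prop:biclique}. Apply case (a) of Theorem~\ref{thm:realization} with $L=1$, $q=1/2$ and all weights equal to $t=1/(4\sqrt p+4)$. For an interval $I$ on either side, $t(I)=(1+o(1))tp/r\to\infty$. The P\'olya--Vinogradov inequality gives $\Delta(I)=O(t\sqrt p\log p)=o(t(I))$. By \eqref{eq:sums}, there is a number $\Lambda$ such that
\[
 (1-o(1))\Lambda\leq\sum_{v\in I}X_v\leq\Lambda
\]
for all these intervals. On $L^2(\cM,\tau)$ with the state $1$, let the first player measure by left multiplication by the operators $X_a/\Lambda$, and the second by right multiplication by the operators $X_b/\Lambda$. The remaining outcome of each measurement is abstention. The two measurements commute, and the pair $(a,b)$ has probability $\tau(X_aX_b)/\Lambda^2$, which vanishes on $E_p$.

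For a classical strategy, fix the shared randomness so that the strategy remains sound and the two fractions of abstentions sum to less than $1/2$. Each player then names more than $r/2$ distinct elements, and \eqref{eq:cochrane} applies to these two sets.
\end{proof}

\end{document}
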